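\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\crefname{theorem}{theorem}{theorems}
\Crefname{theorem}{Theorem}{Theorems}
\crefname{lemma}{lemma}{lemmas}
\Crefname{lemma}{Lemma}{Lemmas}
\crefname{corollary}{corollary}{corollaries}
\Crefname{corollary}{Corollary}{Corollaries}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Deterministic Output-Linear Modular Subset Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
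Given $n$ residues modulo $m$ with multiplicities, we list their $N$
distinct subset sums in increasing order in deterministic $\Oh(n+N)$ time
and $\Oh(N)$ words. The running time matches the size of the input plus
the output, and neither bound depends on $m$. This improves the $\Oh(m)$
bound of Le and Le and removes all logarithmic factors from the
output-sensitive bound of Axiotis et al. After this computation, a witness
for any reachable target takes $\Oh(\sqrt N\log^2(2N))$ time. We also list
all subset sums in an arbitrary abelian group with $\Oh(n+N)$ group and
dictionary operations. This gives deterministic $\Oh(n+|G|)$ time for every
finite abelian group $G$.

Each Bellman update is recovered from its discrete derivatives in earlier
directions. A contraction of the cycle inverts one derivative by merging
sorted lists. Directions of small order are combined along a chain of
subgroups, at geometrically decreasing cost.
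\end{abstract}

\section{Introduction and main result}\label{sec:introduction}

A \emph{compact input} for modular subset sum consists of $n$ records
$(x,c_x)$. The values $x\in\Z_m$ are distinct, and $c_x\ge0$ copies of $x$
are available. A residue is \emph{reachable} if it equals $\sum_x b_xx$ for
some integers $0\le b_x\le c_x$. Let $N$ be the number of reachable residues.

Le and Le~\cite[Theorem~1.1]{LeLe} find all reachable residues
deterministically in $\Oh(m)$ time and space. This matches the length of
their list only when $N=\Theta(m)$, and $N$ can be far smaller. For example,
their benchmark of powers of three has $N=\Oh(m^{0.631})$. We obtain the
optimal bound for every value of $N$.

\begin{theorem}\label[theorem]{thm:main}
For every $m\ge1$ and every compact input, the reachable residues can be
listed in increasing order deterministically in $\Oh(n+N)$ time and $\Oh(N)$
auxiliary words. The value of $N$ need not be known in advance. Each later
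query for a target $y$ takes $\Oh(\sqrt N\log^2(2N))$ time. The answer is
either that $y$ is unreachable or the nonzero counts of a witness with
\[
 0\le b_x\le c_x,\qquad \sum_x b_xx\equiv y\pmod m,\qquad \sum_x b_x\le N-1.
\]
\end{theorem}

Since $n,N\le m$, this contains the theorem of Le and Le.

\begin{corollary}\label[corollary]{cor:explicit}
The bounds of $\Oh(n+N)$ time and $\Oh(N)$ auxiliary words also hold for a
list of $n$ residues with repetitions, including one witness given by list
indices. They likewise hold for listing the $N$ subset sums of $n$
nonnegative integers whose total fits in $\Oh(1)$ words.
\end{corollary}

A second algorithm does not need the group to be cyclic.

\begin{theorem}\label[theorem]{thm:groups}
In any abelian group $G$, the $N$ subset sums of $n$ compact records or $n$
list entries can be listed deterministically with $\Oh(n+N)$ group,
dictionary, and word operations, storing $\Oh(N)$ elements and words. This
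includes one witness with at most $N-1$ copies. In particular:
\begin{enumerate}
\item[(a)] If $G=\Z_{m_1}\times\cdots\times\Z_{m_r}$, the deterministic time
is $\Oh(n+|G|)$, with a constant independent of $r$.
\item[(b)] If elements fit in $\Oh(1)$ words and group operations take
constant time, a Las Vegas algorithm uses $\Oh(n+N)$ expected time and
$\Oh(N)$ words.
\end{enumerate}
\end{theorem}

Optimality here refers to listing the sums. We make no such claim for a
single target or for bit-packed output. For noncyclic groups we do not obtain
deterministic $\Oh(n+N)$ word-RAM time together with $\Oh(N)$ space.

\paragraph{Prior work and attribution.}
Axiotis et al.~\cite{Axiotis2019} gave the first near-linear algorithm in
$m$. They observed that $S\mathbin\triangle(S+x)$ is only twice as large as
the growth $(S+x)\setminus S$. Cardinal and Iacono~\cite{CardinalIacono}
reached expected time $\Oh(m\log m)$, and Pot\k{e}pa~\cite{Potepa} reached
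deterministic time $\Oh(m\log m\,\alpha(m))$.

In terms of $N$, Axiotis et al.~\cite{Axiotis2021} give randomized
$\Oh(N\log^2m)$ and deterministic $\Oh(N\operatorname{polylog}N)$ bounds,
after $\Oh(n\log n)$ preprocessing. Bringmann and Nakos~\cite{BringmannNakos}
compute general $n$-fold sumsets in $\Z_m$ in almost-linear output-sensitive
time, and Chen et al.~\cite{ChenEtAl} adapt their approach to several
dimensions. Listing only the integer sums below a threshold~\cite{BFN,Chan}
is a different problem, which we do not address.

The closest work is that of Le and Le~\cite{LeLe}. We take three ideas from
it. The boundary in the previous direction is small enough to be paid for by
the previous growth. An update without growth allows later records to be
skipped. A theorem of DeVos, Goddyn, Mohar, and \v{S}\'amal~\cite{DeVos}
limits the number of remaining records. The radix sort, cycle flags, and
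tables of Le and Le have costs that depend on $m$, so we replace them.

Several standard tools also appear. The counters in \cref{lem:dense} are in
the style of Misra and Gries~\cite{MisraGries}. \Cref{lem:integration}
resembles odd--even reduction for linear recurrences. Multiplicities are
handled by binary splitting. \Cref{sec:groups} uses Shanks's baby-step
giant-step method (compare~\cite{BuchmannSchmidt}), Ruzsa's covering
argument, and Bor\r{u}vka's merging rounds.

\paragraph{Model and input conventions.}
We use the arithmetic word-RAM of~\cite{LeLe}. A residue, a count, or an
input index occupies $\Oh(1)$ words. Comparisons, memory access, addition,
multiplication, and division with remainder have unit cost. Residues lie in
$[0,m)$, and the input may be read twice. Logarithms are binary.

In \cref{thm:groups}, group elements have unique encodings, and a word holds
$\Omega(\log(n+N))$ bits. The group operations are addition, negation, and
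equality testing. A dictionary supports insertion and lookup of data keyed by
group elements. In part~(a), elements are given by their mixed-radix indices
in $[0,|G|)$.

\paragraph{Proof overview.}
An update by $x$ is described by the function $g=\one_S-\one_{S+x}$.
Difference operators commute, so the derivative of $g$ in the previous
direction is cheap to compute. We invert it in linear time, up to a constant
on each cycle (\cref{sec:core}). The missing constants form a function on a
quotient group, where an older direction can be used in the same way
(\cref{sec:several}). An older direction is needed only when both it and $x$
lie outside the subgroup generated by the steps between them. This limits the
charge on each discovered residue to a constant (\cref{sec:directions}).
There are only $\Oh(\sqrt N\log(2N))$ steps, so polylogarithmic overhead per
step is harmless (\cref{sec:steps,sec:witness}). \Cref{sec:groups} uses the
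same subgroup chains without an ordering of the group.

\section{The core algorithm: one direction}\label{sec:core}

For $u\colon\Z_M\to\Z$, let $|u|$ be the size of its support, and put
\[
 \Delta_du(z)=u(z)-u(z-d).
\]
The \emph{list} of $u$ is the array of its nonzero entries, sorted by
position. Translation rotates a list, and addition merges two lists. Both take
linear time. A function with period $\mu\mid M$ may also be viewed on
$\Z_\mu$, where its support has size $|u|_\mu$.

Assume $m\ge2$. The algorithm starts from $S_0=\{0\}$ and performs
\emph{steps} with nonzero values $x_1,x_2,\ldots$. Write
\[
 S_t=S_{t-1}\cup(S_{t-1}+x_t),\qquad Q_t=S_t\setminus S_{t-1},\qquad
 \delta_t=|Q_t|,\qquad B_t=\Delta_{x_t}\one_{S_t}.
\]
We also set $x_0=1$, $\delta_0=1$, and $B_0=\Delta_1\one_{S_0}$. The lists of
all $\one_{Q_t}$ and $B_t$ are stored.

Step $t$ computes $g=\Delta_{x_t}\one_{S_{t-1}}$. This function has values in
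$\{-1,0,1\}$, has sum zero, and equals $-1$ exactly on $Q_t$. Hence
\begin{equation}\label{eq:step}
 |g|=2\delta_t,\qquad B_t=g+\Delta_{x_t}\one_{Q_t},\qquad |B_t|\le4\delta_t.
\end{equation}
For every $s<t$, commuting the two differences gives
\begin{equation}\label{eq:commute}
 \Delta_{x_s}g=\Delta_{x_t}B_s+\sum_{s<r<t}\Delta_{x_t}\Delta_{x_s}\one_{Q_r}.
\end{equation}
For $s=t-1$, the right side takes $\Oh(1+\delta_{t-1})$ time to compute. We now
invert such a derivative.

Let $\gamma\mid M$ and $L=M/\gamma$. Call $u$ \emph{reduced modulo $\gamma$} if
zero is a most frequent value of $u$ on every residue class modulo $\gamma$. A
\emph{reduction} of $g\colon\Z_M\to\{-1,0,1\}$ is a reduced $u$ such that
$r=g-u$ has period $\gamma$. On each class, $r$ is then a most frequent value
of $g$. If that value is nonzero, $g$ is nonzero on at least half the class.
Therefore
\begin{equation}\label{eq:reduction}
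 r(z)\in\{-1,0,1\},\qquad |u|\le|g|,\qquad |r|=L|r|_\gamma\le2|g|.
\end{equation}
In particular, $u=g$ whenever $L>2|g|$.

\begin{lemma}[Dense classes]\label[lemma]{lem:dense}
Given $\gamma\mid M$ and the list of $u\colon\Z_M\to\{-2,\ldots,2\}$, call a
class modulo $\gamma$ dense if $u$ is nonzero on at least half of it. In
$\Oh(1+|u|)$ time we can list the dense classes in order, with the frequency
of each value on each of them. In the same time we can make $u$ reduced by
subtracting a function of period $\gamma$.
\end{lemma}
\begin{proof}
If $L>2|u|$, no class is dense. Otherwise cut the list into the $L$ rows
$[i\gamma,(i+1)\gamma)$, each sorted by class. Keep a sorted list of classes
with positive counters. For each row, add $3$ to the counter of every class
occurring in it. Then subtract $1$ from every positive counter and drop the
zeros. This is one merge per row. Each visit to a counter removes one of the
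$3|u|$ units added, so the sweep takes $\Oh(L+|u|)$ time.

A dense class ends with a counter of at least $3L/2-L=L/2$. At most $6|u|/L$
classes do so. Merging these candidates with each row gives their exact
frequencies in $\Oh(|u|)$ time. To make $u$ reduced, subtract a most frequent
value on each dense class. These classes contain at most $2|u|$ points, and
zero already has a majority on every other class.
\end{proof}

We cannot afford $\log m$ time for a gcd. However, for any cutoff
$\Lambda\ge1$, Euclid's algorithm needs only $\Oh(\log(2\Lambda))$ divisions to
find $\gcd(d,M)$ or certify $M/\gcd(d,M)>\Lambda$. We call this
\emph{truncated Euclid}.

\begin{lemma}[Sparse integration]\label[lemma]{lem:integration}
Let $g\colon\Z_M\to\{-1,0,1\}$ be unknown. Given $M$, $d$, and the list of
$h=\Delta_dg$, we can compute a reduction of $g$ modulo $\gamma=\gcd(d,M)$ in
$\Oh(1+|g|)$ time.
\end{lemma}
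\begin{proof}
We delete some points, solve the smaller instance recursively, and restore the
points. If $h=0$, return zero. If $d>M/2$, replace $d$ by $M-d$, using
$\Delta_{-d}g(z)=-h(z+d)$. Now $1\le d\le M/2$. Put
\[
 k=\lfloor M/(2d)\rfloor,\qquad E=\bigcup_{0\le i<k}[2id,(2i+1)d).
\]
The sets $E$ and $E+d$ are disjoint. The four \emph{options} $E$, $E+d$,
$E+2d$, $E+3d$ cover $\Z_M$, because $(2k+2)d>M$. We delete one option, chosen
below. After a translation, assume it is $E$.

\emph{Contraction.} Let $\pi$ number the remaining points in increasing order
by $[0,M')$, where $M'=M-kd$. Both $\pi$ and its inverse take constant time.
The next remaining point after $z$ in direction $d$ has number
$\pi(z)+d\bmod M'$. Indeed, if $z<(2k-1)d$, that point is $z+2d$, and exactly
$d$ deleted points lie between them. If $(2k-1)d\le z<M-d$, it is $z+d$, with
no deleted point between them. If $z\ge M-d$, it is $z+2d-M\in[d,2d)$, whose
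number is $z+d-M=\pi(z)+d-M'$.

Thus the restriction $g'=g\circ\pi^{-1}$ satisfies
\[
 \Delta_dg'(\pi(z))=h(z)+\one_E(z-d)\,h(z-d)\qquad(z\notin E).
\]
We compute this list in $\Oh(|h|)$ time and recurse on $(M',d\bmod M')$. The
gcd is unchanged.

\emph{Expansion.} Given a reduction $u'$ of $g'$, put
\[
 u(z)=u'(\pi(z))\quad(z\notin E),\qquad u(z)=u(z-d)+h(z)\quad(z\in E).
\]
This takes $\Oh(|u'|+|h|)=\Oh(|g|)$ time, and $\Delta_du=h$. So $g-u$ has
period $\gamma$. Every class has a point outside $E$, so $g-u$ has values in
$\{-1,0,1\}$ by \cref{eq:reduction} for $g'$. Run truncated Euclid with cutoff
$2|u|+1$. Either $u$ is already reduced, or we learn $\gamma$ and apply
\cref{lem:dense}.

\emph{Choice of options.} We choose for two consecutive contractions at a
time. In the first, delete an option containing at least a quarter of the
support of $h$. For each deleted support point $z$, mark $z-d$, which is not
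deleted. In the second contraction, delete an option containing at least a
quarter of the marks. Both choices take $\Oh(|h|)$ time.

Suppose both contractions occur and together delete $D$ points of the support
of $g$. They delete at least $|h|/16$ disjoint pairs $\{z-d,z\}$ on which $g$
takes different values. Hence $|h|\le16D$. For every $z$ with $g(z)\ne0$, the
first contraction deletes one of $z,z-d,z-2d,z-3d$. Either $g$ is nonzero at
that point, or $h$ is nonzero at one of $z,z-d,z-2d$. It follows that
\[
 |g|\le4D+3|h|\le52D.
\]
Every two contractions therefore multiply the support size by at most
$51/52$. The work forms a geometric series with sum $\Oh(1+|g|)$.
\end{proof}

If $x_{t-1}$ has order greater than $4\delta_t$, the reduction is $g$ itself,
and step $t$ takes $\Oh(1+\delta_{t-1}+\delta_t)$ time. Directions of small
order need more work.

\section{Arbitrary moduli: several directions}\label{sec:several}

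Fix an upper bound $U\ge2$ on the size of the current reachable set. The
algorithm will keep $U\le2N$. Although the terms of \cref{eq:commute} may be
large, a periodic sum of such terms can be read from a single period.

\begin{lemma}[A light window]\label[lemma]{lem:window}
Let $\varphi\colon\Z_m\to\Z$ have period $\mu=m/a$, where $a=\Oh(U)$. Suppose
$\varphi$ is a signed sum of $k$ translates of stored functions, whose supports
in $\Z_m$ have total size $V$. Each is stored as a list of length $\Oh(U)$ on
some $\Z_{\mu'}$ with $\mu\mid\mu'\mid m$. Then the list of $\varphi$ on
$\Z_\mu$ can be computed in
\[
 \Oh\bigl((V/a)\log(2k)+k\log^2U\bigr)\text{ time}.
\]
\end{lemma}
\begin{proof}
Binary search counts the entries of all $k$ terms in an interval in
$\Oh(k\log U)$ time. Start with the $a$ windows $[i\mu,(i+1)\mu)$. Repeatedly
split the current range of windows nearly in half, and keep a part with the
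smaller average count. After $\Oh(\log U)$ rounds, one window remains, with at
most $V/a$ entries. Each term contributes at most two contiguous pieces of its
array. Merge them with a heap.
\end{proof}

\begin{lemma}[Exact recovery]\label[lemma]{lem:recovery}
Let $g\colon\Z_m\to\{-1,0,1\}$ be unknown, with $|g|\le2U$. Let
$H_j=\gen{d_1,\ldots,d_j}$ for $0\le j\le\ell$ be strictly increasing
subgroups, with $\ell\ge1$ and $|H_{\ell-1}|\le8U$. Assume that $|H_\ell|>8U$ or
that $g$ sums to zero on every coset of $H_\ell$. Suppose each $\Delta_{d_j}g$
is given as a signed sum of $k_j=\Oh(|H_{j-1}|)$ translates of lists, where
$k_j\ge1$ and the terms have total size $V_j=\Oh(U)$. Then the list of $g$ can
be computed in time
\[
 \Oh\Bigl(|g|+\sum_{j=1}^{\ell}\bigl(V_j|H_{j-1}|^{-1/3}+k_j\log^3U\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
We select a subchain, integrate on its successive quotients, and then add the
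results.

\emph{Selection.} Scan $d_1,\ldots,d_\ell$ and keep each direction whose order
is at least $3$ modulo the subgroup generated by those already kept. A cyclic
group has at most two elements of order at most $2$. So after $d_j$ is scanned,
the kept directions generate a subgroup of index at most $2$ in $H_j$. If
$|H_\ell|\le8U$ and the final index is $2$, append one skipped direction to
generate $H_\ell$.

Call the result $e_1,\ldots,e_q$, and put $A_i=\gen{e_1,\ldots,e_i}$ and
$\mu_i=m/|A_i|$. Whenever $e_i=d_j$,
\begin{equation}\label{eq:subchain}
 \max\{3^{i-1},|H_{j-1}|/2\}\le|A_{i-1}|\le8U.
\end{equation}
Truncated Euclid performs the selection and finds $\mu_0,\ldots,\mu_{q-1}$. It
also finds $\mu_q$ or certifies $[A_q:A_{q-1}]>8U$.

\emph{Integration.} Put $r_0=g$. For $i=1,\ldots,q$, we compute a reduction
$u_i$ of $r_{i-1}$ modulo $\mu_i$, as a list on $\Z_{\mu_{i-1}}$, and define
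$r_i=r_{i-1}-u_i$. The unknown function $r_i$ has period $\mu_i$ and values in
$\{-1,0,1\}$. On $\Z_m$, \cref{eq:reduction} gives $|r_i|\le2^i|g|$ and
$|u_i|\le2^{i-1}|g|$. By \cref{eq:subchain},
\begin{equation}\label{eq:decay}
 |u_i|_{\mu_{i-1}}\le|r_{i-1}|_{\mu_{i-1}}\le(2/3)^{i-1}|g|,\qquad
 |r_i|_{\mu_{i-1}}\le2(2/3)^{i-1}|g|.
\end{equation}

To find $u_i$, let $e_i=d_j$ and $a=|A_{i-1}|$. Apply \cref{lem:window} to
\[
 \Delta_{e_i}r_{i-1}=\Delta_{d_j}g-\sum_{p<i}\Delta_{e_i}u_p .
\]
There are $k_j+2(i-1)=\Oh(a)$ terms, of total size at most $V_j+2^i|g|$. Since
$2^i\le2a^{0.64}$ and $i=\Oh(\log U)$, the cost is
\[
 \Oh\bigl((V_j+|g|)a^{-1/3}+k_j\log^3U\bigr).
\]
Then \cref{lem:integration} on $\Z_{\mu_{i-1}}$ returns $u_i$. By
\cref{eq:subchain,eq:decay}, these costs sum to the claimed bound.

\emph{Reassembly.} If $[A_q:A_{q-1}]>8U$, then $r_q=0$ by
\cref{eq:reduction,eq:decay}. Compute $r_{i-1}=u_i+r_i$ on $\Z_{\mu_{i-1}}$ for
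$i=q,\ldots,1$. This gives $g$ in $\Oh(q+|g|)$ time.

Otherwise $\mu_q$ is known. For $i=q,\ldots,0$ we compute a reduction $v_i$ of
$r_i$ modulo $\mu_q$, starting with $v_q=0$. The function
$u_i+v_i=r_{i-1}-(r_i-v_i)$ has values in $\{-2,\ldots,2\}$, and $r_i-v_i$ has
period $\mu_q$. So \cref{lem:dense}, applied to $u_i+v_i$ on $\Z_{\mu_{i-1}}$,
gives $v_{i-1}$. As $|v_i|\le|r_i|$, \cref{eq:decay} again bounds the total time
by $\Oh(q+|g|)$.

If $|H_\ell|>8U$, then $|A_q|>4U\ge2|g|$, so $v_0=g$. In the remaining case,
$A_q=H_\ell$ and $g$ sums to zero on each class modulo $\mu_q$. On such a class
$v_0=g+c$ with $c\in\{-1,0,1\}$, and $c$ is the mean of $v_0$. If $c\ne0$, the
class is dense for $v_0$, since its values are at most $2$ in absolute value.
Thus \cref{lem:dense} finds every nonzero $c$, and subtracting these constants
gives $g$.
\end{proof}

\section{Choosing earlier directions}\label{sec:directions}

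For $s<t$, let $H(s,t)=\gen{x_r:s<r<t}$. The index $s$ is \emph{live at $t$} if
\[
 x_s\notin H(s,t)\qquad\text{and}\qquad|H(s,t)|\le8U.
\]
The pair $(s,t)$ is \emph{active} if also $x_t\notin H(s,t)$. An index that
stops being live never becomes live again. The next two lemmas hold in every
abelian group.

\begin{lemma}[The active chain]\label[lemma]{lem:chain}
There are $\Oh(\log U)$ live indices at $t$. Let $s_1>\cdots>s_\ell$ be those
forming active pairs with $t$, and put $H_j=\gen{x_{s_1},\ldots,x_{s_j}}$. Then
$H(s_j,t)=H_{j-1}\ne H_j$. Moreover, $|H_\ell|>8U$, or $x_t\in H_\ell$, or
$H_\ell$ contains every $x_s$ with $s<t$.
\end{lemma}
\begin{proof}
Add $x_{t-1},x_{t-2},\ldots$ one at a time to the trivial subgroup. Until its
size exceeds $8U$, it grows exactly at the live indices, and it at least
doubles each time. The active indices are the live ones added while the
subgroup does not yet contain $x_t$.
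\end{proof}

\begin{lemma}[Bounded charge]\label[lemma]{lem:charge}
For each $r$, there are $\Oh(\log^2U)$ active pairs $(s,t)$ with $s\le r<t$, and
the sum of $|H(s,t)|^{-1/3}$ over these pairs is $\Oh(1)$.
\end{lemma}
\begin{proof}
Number the indices $s\le r$ with $x_s\notin H(s,r+1)$ by $0,1,\ldots$, going
down from $r$. Number the indices $t>r$ with $x_t\notin H(r,t)$ by
$0,1,\ldots$, going up. Both $H(s,r+1)$ and $H(r,t)$ lie in $H(s,t)$, so both
ends of an active pair receive numbers, say $a$ and $b$. Each numbered index at
least doubles the subgroup on its side. Hence
\[
 8U\ge|H(s,t)|\ge2^{\max\{a,b\}}.
\]
This bounds the number of pairs, and the sum is at most
$\sum_{a,b\ge0}2^{-(a+b)/6}$.
\end{proof}

\begin{lemma}[Total cost of steps]\label[lemma]{lem:total}
Suppose $|S_{t-1}|\le U$ for $1\le t\le T$. Steps $1,\ldots,T$ in $\Z_m$ can be
performed, one at a time, in $\Oh(U+(T+1)\log^5U)$ total time. If $|S_T|\le U$,
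the sorted list of $S_T$ can be produced within the same bound.
\end{lemma}
\begin{proof}
The live indices at $t$ are among $t-1$ and those live at $t-1$. Truncated
Euclid finds them, and the active pairs, in $\Oh(\log^2U)$ time.

Apply \cref{lem:recovery} to $g=\Delta_{x_t}\one_{S_{t-1}}$ with $d_j=x_{s_j}$.
Here $\ell\ge1$, since $(t-1,t)$ is active. As $x_0=1$ generates $\Z_m$,
\cref{lem:chain} gives $|H_\ell|>8U$ or $x_t\in H_\ell$. In the latter case $g$
sums to zero on every coset of $H_\ell$.

The derivatives are supplied by \cref{eq:commute}, omitting the empty sets
$Q_r$. If $Q_r\ne\varnothing$, then $x_r$ enlarges the set of subset sums of
$x_{s+1},\ldots,x_{r-1}$. These sums stay inside $H(s,t)$, so this happens for
fewer than $|H(s,t)|$ indices $r$ between $s$ and $t$. With $s=s_j$, we obtain
\[
 k_j\le4\min\{|H(s,t)|,\,t-s\},\qquad V_j\le8(\delta_s+\cdots+\delta_{t-1}).
\]
Once $g$ is known, \cref{eq:step} gives $Q_t$ and $B_t$. Up to a constant
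factor, the total time is at most
\[
 \sum_{t\le T}\delta_t+\sum_{r<T}\ \sum_{\substack{(s,t)\text{ active}\\ s\le r<t}}
 \bigl(\delta_r|H(s,t)|^{-1/3}+\log^3U\bigr).
\]
By \cref{lem:charge} and $|S_T|\le2U$, this is $\Oh(U+T\log^5U)$.

It remains to sort $S_T$. If $m\le8U$, use an array of length $m$. Otherwise the
values at the indices live at $T+1$ generate more than $8U$ elements. Apply
\cref{lem:recovery} to $g=\one_{S_T}$ in these directions, using
\[
 \Delta_{x_s}\one_{S_T}=B_s+\sum_{s<r\le T}\Delta_{x_s}\one_{Q_r}.
\]
The bounds on $k_j$ are as before, $V_j=\Oh(U)$, and $|H_{j-1}|\ge2^{j-1}$. The
cost is $\Oh(U+(T+1)\log^4U)$.
\end{proof}

\section{Bounding the number of steps}\label{sec:steps}

We apply the copies of a record in bundles of doubling size. We also keep a
subgroup $K$ that stabilizes the current set $S$, meaning that $S+K=S$.

\begin{algorithm}[H]
\caption{Output-linear modular subset sum for $m\ge2$}\label{alg:main}
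\begin{algorithmic}[1]
\State $S\gets\{0\}$, $K\gets\{0\}$, $U\gets2$
\For{each record $(x,c_x)$ with $c_x>0$ and $x$ outside the current $K$}
 \State $a\gets0$ \Comment{copies of $x$ applied so far}
 \While{$a<c_x$}
  \State $\beta\gets\min\{a+1,c_x-a\}$
  \State If $\beta x\ne0$ in $\Z_m$, perform a step with value $\beta x$
  \State If $S$ did not grow, set $K\gets K+\gen x$ and go to the next record
  \State $a\gets a+\beta$
  \State If $|S|>U$, double $U$ and repeat all steps performed so far
 \EndWhile
\EndFor
\State \Return the sorted list of $S$ and the lists $Q_t$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Bundles]\label[lemma]{lem:bundles}
After each record, $S$ is the reachable set of the records read so far, and $K$
stabilizes $S$. Suppose a record $x$ takes $S'$ to $S''$. For $z\in S''$, let
$j(z)$ be the least $j\ge0$ with $z-jx\in S'$. Then
\[
 j(z)\le\min\{c_x,|S''\setminus S'|\},
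\]
and a bundle of size $\beta$ that discovers $z$ satisfies
$j(z-\beta x)=j(z)-\beta\ge0$. The record takes $\Oh(\log(2N))$ steps.
\end{lemma}
\begin{proof}
Since $\beta\le a+1$, the loop maintains $S=S'+\{0,\ldots,a\}x$. If a bundle adds
nothing, then $S+x\subseteq S$, so $x$ stabilizes $S$. It also stabilizes every
later set, which is a union of translates of $S$. Hence all skipped copies are
redundant.

Minimality gives $j(z-ix)=j(z)-i$ for $0\le i\le j(z)$. The points $z-ix$ with
$0\le i<j(z)$ are therefore distinct members of $S''\setminus S'$. A bundle
discovers exactly the $z$ with $a<j(z)\le a+\beta$, and for these
$\beta\le j(z)$. In particular, a bundle that adds a residue has $a<N$. Every
bundle but the last doubles $a+1$.
\end{proof}

For a finite set $A$, let $\Sigma(A)$ be the set of sums of its subsets.

\begin{theorem}[DeVos et al.~{\cite[Theorem~1.5]{DeVos}}]\label[theorem]{thm:devos}
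Let $A$ be a finite subset of an abelian group, and let
$H=\{z:z+\Sigma(A)=\Sigma(A)\}$. Then
$|\Sigma(A)|\ge|H|+|A\setminus H|^2/64$.
\end{theorem}

\begin{lemma}[Processed records]\label[lemma]{lem:records}
After each record, the number of records not skipped so far is
$\Oh(\sqrt{|S|})$.
\end{lemma}
\begin{proof}
Call distinct elements $y_1,\ldots,y_k$ \emph{growing} if no $y_i$ stabilizes
$\Sigma(\{y_1,\ldots,y_{i-1}\})$. Subsequences of a growing sequence are growing.
We show by induction that $k\le31\sqrt W$, where $W$ is the number of subset
sums of the sequence.

For $k\ge1$, apply \cref{thm:devos} to $A=\{y_1,\ldots,y_{k-1}\}$. The set
$\Sigma(A\cup\{y_k\})$ is a union of $H$-cosets and is larger than $\Sigma(A)$,
so $|H|\le W/2$. The subset sums of $A\cap H$ lie in $H$. Thus
\[
 k=1+|A\setminus H|+|A\cap H|\le1+8\sqrt W+31\sqrt{W/2}\le31\sqrt W.
\]
The records whose first copy enlarges $S$ form a growing sequence with
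$W\le|S|$. Every other processed record at least doubles $K\subseteq S$, so
there are at most $\log|S|$ of them.
\end{proof}

\section{Witnesses and total complexity}\label{sec:witness}

\begin{proof}[Proof of \cref{thm:main}]
The case $m=1$ is trivial. Otherwise \cref{alg:main} is correct by
\cref{lem:bundles}. It performs $T=\Oh(\sqrt N\log(2N))$ steps, not counting
repetitions, by \cref{lem:bundles,lem:records}. Store $K$ by its generator
dividing $m$. Testing a record takes one remainder. Each of the at most
$\log N$ enlargements of $K$ takes $\Oh(\log N)$ divisions, since $|K|\le N$.

The input is read once, and $U$ ranges over powers of two up to $2N$. By
\cref{lem:total}, all other work takes
\[
 \sum_U\Oh\bigl(U+(T+1)\log^5U\bigr)=\Oh\bigl(N+\sqrt N\log^7(2N)\bigr)=\Oh(N)
\]
time. This also bounds the total length of the arrays allocated.

For a query, set $z=y$ and scan $t=T,\ldots,1$. Test $z\in Q_t$ by binary search.
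If so, and step $t$ used $\beta$ copies of $x$, add $\beta$ to $b_x$ and replace
$z$ by $z-\beta x\in S_{t-1}$. The scan ends at zero exactly when $y$ is
reachable. In that case, if the scan enters a record at $z$, then
\cref{lem:bundles} gives $b_x=j(z)$. This is at most $c_x$ and at most the growth
due to that record. These growths sum to $N-1$. The query takes
$\Oh(\sqrt N\log^2(2N))$ time.
\end{proof}

\begin{proof}[Proof of \cref{cor:explicit}]
There is a deterministic linear-space dictionary for $k$ word-sized keys with
$\Oh(1)$ lookup time and $\Oh(\sqrt k)$ amortized insertion
time~\cite{HMP,Ruzic}. The version in~\cite{Ruzic} needs no precomputed
constants.

Scan the list. If an entry $x$ is in the dictionary, increase its count.
Otherwise drop it if $x\in K$. In the remaining case, insert it with count one
and give the record $(x,1)$ to \cref{alg:main}. By \cref{lem:records} there are
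$\Oh(\sqrt N)$ insertions, so the scan takes $\Oh(n+N)$ time. Dropped entries
stabilize the subset sums of the retained ones. Hence the counts form a compact
input with the same reachable set. Apply \cref{thm:main} to it. A second scan
selects $b_x$ occurrences of each $x$. For nonnegative integers, take $m$ one
larger than their total.
\end{proof}

\section{Arbitrary abelian groups}\label{sec:groups}

We now keep $S$ in a dictionary and let one step process a whole record
$(x_t,c_{x_t})$. The sets $S_t$ and $Q_t$ and the growth $\delta_t$ refer to
whole steps, and there is no $x_0$. The difficulty is the first copy, which adds
\[
 P=(S_{t-1}+x_t)\setminus S_{t-1}.
\]
Each further copy only needs to shift the elements added by the preceding copy.
We stop at the first copy that adds nothing, and then enlarge $K$ by $x_t$.
Records with $x\in K$ or $c_x=0$ are skipped, so the proof of
\cref{lem:records} still applies.

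Consider $T$ steps with $|S_{t-1}|\le U$ for all $t\le T$. Then
$T=\Oh(\sqrt U)$. Costs in this section count group, dictionary, and word
operations.

\begin{lemma}[Computing the chains]\label[lemma]{lem:orders}
The live indices and active pairs of all steps can be found at total cost
$\Oh(U)$. For each subgroup $H_j$ of \cref{lem:chain}, we also learn whether
$|H_j|\le8U$. If so, we learn whether $x_t\in H_j$, and we can list any coset of
$H_j$ at cost $\Oh(|H_j|)$.
\end{lemma}
\begin{proof}
Let $H=\gen{d_1,\ldots,d_j}$, where $d_i$ has known order $L_i\ge2$ modulo the
preceding generators. Its elements are uniquely $\sum_ia_id_i$ with
$0\le a_i<L_i$, so cosets can be listed at linear cost.

Given $d$ and $\Lambda$, we can find the least $a\in[1,\Lambda]$ with $ad\in H$,
if any, at cost $\Oh(\sqrt v)$, where $v=\Lambda|H|$. To do so, consider the box
of the $v$ vectors $(a_1,\ldots,a_j,a)$. Take the first coordinate at which the
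product of the side lengths reaches $\sqrt v$, and split it into a low and a high
digit. This covers the box by a sum of two sets of $\Oh(\sqrt v)$ vectors, with
$a\ge1$ in every sum. Store the group elements given by the first set, each with
its least contribution to $a$. Look up the negatives of the elements given by
the second set. Every match has $ad\in H$, and the least such $a\le\Lambda$ is
among the matches.

Doubling $\Lambda$ finds the order of $d$ modulo $H$, or certifies
$|H+\gen d|>8U$, at cost $\Oh(\min\{|H+\gen d|,U\}^{1/2})$. At step $t$, apply
this to $t-1$ and the previously live indices, newest first, until the subgroup
exceeds $8U$. Test $x_t$ against each subgroup of size at most $8U$, using
$\Lambda=1$. These tests, and those that enlarge the subgroup, have geometrically
increasing bounds with sum $\Oh(\sqrt U)$. Every other test costs $\Oh(\sqrt U)$
and removes an index permanently. The total is $\Oh(T\sqrt U)=\Oh(U)$.
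\end{proof}

For $s$ live at $t$, call a coset $C$ of $H(s,t)$ \emph{exposed} if $C$ meets
$S_{t-1}$ and $C+x_s$ does not.

\begin{lemma}[Seeds]\label[lemma]{lem:seeds}
We can maintain a set $Z_s\subseteq Q_s$ for each live index $s$ that meets every
exposed coset at the start of each step. The maintenance cost, plus the sum of
the current sizes $|Z_s|$ over all active pairs $(s,t)$, is
$\Oh(|S_T|+T\log^3U)$.
\end{lemma}
\begin{proof}
Put $b^*=\lceil2\log_3\log(16U)\rceil$. The \emph{span} of a set $Y$ is
$\Sigma(Y)-\Sigma(Y)$. After step $s$, set $Z_s=Q_s$ and $Y_s=\varnothing$. After
each later step $e$ at which $s$ is live, add $x_e$ to $Y_s$ if $|Y_s|<b^*$ and
$x_e$ is outside the span of $Y_s$. The subset sums of $Y_s$ remain distinct.
Each span test costs $\Oh(3^{b^*})=\Oh(\log^2U)$.

Whenever $Y_s$ grows, say to size $b$, we thin $Z_s$. First remove each $z$ with
\begin{equation}\label{eq:filter}
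 z+x_s+\sum_{y\in Y_s}y\in S_e.
\end{equation}
Then scan the rest, and keep $z$ unless it differs from an already kept point by
an element of the span. To test this, let $D_1,D_2$ be the spans of the two
halves of $Y_s$. Store $z'+D_1$ for each kept $z'$, and look up $z+D_2$. The cost
is $\Oh(3^{b/2})$ per point.

\emph{Correctness.} Let $C$ be exposed at $t$. Since
$S_{t-1}\subseteq S_s+H(s,t)$, it meets $S_s$. It misses $S_{s-1}$, because
$S_{s-1}+x_s\subseteq S_{t-1}$. So it meets $Q_s$. For $z\in C$ and $e<t$, the
point in \cref{eq:filter} lies in $C+x_s$ and hence outside $S_e$. The scan
discards a point of $C$ only if it has kept another point of $C$.

\emph{Cost.} Let $e(s,b)$ be the step after which $Y_s$ reaches size $b$, if
there is one, with $e(s,0)=s$. At that time the sets $z+\Sigma(Y_s)$ for
$z\in Z_s$ are disjoint subsets of $S_{e(s,b)}$. They miss $S_{s-1}$: otherwise,
adding $x_s$ and the unused members of $Y_s$ would give \cref{eq:filter}. For
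$b=0$ this is immediate from $Z_s=Q_s$. Thus
\[
 |Z_s|\le2^{-b}\sum_{s\le r\le e(s,b)}\delta_r .
\]
If $b<b^*$, this version of $Z_s$ is thinned at most once and serves at most one
active pair $(s,t)$, since $x_t\notin H(s,t)$ then enters $Y_s$. If $b=b^*$, it
serves at most $\log(16U)\le3^{b/2}$ active pairs, since each at least doubles
$H(s,t)$. In both cases its cost is $\Oh(3^{b/2}(1+|Z_s|))$.

Fix $r$ and $b$. We claim that at most $4b^2+2$ indices $s$ have
$s\le r\le e(s,b)$. Let $s_0<\cdots<s_a$ be those below $r$. All are live at $r$,
so $x_{s_1},\ldots,x_{s_a}$ have $2^a$ distinct subset sums. Each of these values
was tested for $Y_{s_0}$ before step $e(s_0,b)$, and so lies in the span of the
first $b$ members of $Y_{s_0}$. Hence $2^a\le(2a+1)^b\le2^{2b\sqrt a}$, which
gives $a\le4b^2$. The total cost is therefore
\[
 \Oh\Bigl(T\log^3U+\sum_r\delta_r\sum_{b\ge0}(4b^2+2)(\sqrt3/2)^b\Bigr)
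 =\Oh(T\log^3U+|S_T|).\qedhere
\]
\end{proof}

\begin{lemma}[The first copy]\label[lemma]{lem:first}
At step $t$, with active indices $s_1>\cdots>s_\ell$, the set $P$ can be listed
at cost $\Oh(1+\ell+|P|+\sum_j|Z_{s_j}|)$.
\end{lemma}
\begin{proof}
Write $S=S_{t-1}$ and $x=x_t$. If $|H_\ell|\le8U$ and $x\notin H_\ell$, then
$S\subseteq H_\ell$ by \cref{lem:chain}, so $P=S+x$. Otherwise $P$ contains no
coset of $H_\ell$. Indeed, $|P|\le U$, and $P$ is disjoint from $P-x$.

Let $\sigma$ be the sum of all copies applied so far. Complementing subsets gives
$S=\sigma-S$. Toggling one copy shows that, for each $s<t$, every $z\in S$ has
$z+x_s\in S$ or $z-x_s\in S$.

We grow a set $F\subseteq P$, initially empty, in rounds $j=0,\ldots,\ell-1$.
Throughout round $j$ the following hold.
\begin{itemize}
\item The set $P\setminus F$ is a union of $H_j$-cosets.
\item The set $F$ is partitioned into open and closed clusters, each inside one
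$H_j$-coset.
\item An open cluster has at least $2^j$ points and a chosen representative. The
coset of a closed cluster meets $S$.
\end{itemize}
To \emph{probe} $y$, test whether $y\in P\setminus F$, using three lookups. If so,
add $y+H_j$ to $F$ as a new open cluster. Put $s=s_{j+1}$ and $d=x_s$, so
$H(s,t)=H_j$. Probe $z+d$ and $\sigma-z+x$ for all $z\in Z_s$. Also probe
$y\pm d$ for the representative $y$ of every open cluster, including the new ones.

\emph{After the probes, $P\setminus F$ is invariant under $d$.} If not, this
finite set contains an $H_j$-coset $C$ and is disjoint from $C-d$. No point of
$C$ was probed. Also $C$ misses $S$, and $C-x\subseteq S$. There are three cases.
\begin{enumerate}
\item If $C-d$ meets $S$, it is exposed. It contains some $z\in Z_s$, and
$z+d\in C$.
\item If $C-d-x$ misses $S$, then $\sigma-(C-x)$ is exposed, by symmetry. It
contains some $z\in Z_s$, and $\sigma-z+x\in C$.
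\item Otherwise $C-d$ misses $S$ and meets $S+x$. It therefore meets $P$, hence
$F$, and contains an open cluster. Its representative $y$ has $y+d\in C$.
\end{enumerate}
Each case gives a probe in $C$, a contradiction. So $P\setminus F$ is a union of
$H_{j+1}$-cosets.

\emph{Merging clusters.} For each open cluster with representative $y$, choose
$y'\in\{y+d,y-d\}$ in $S+x$. Either $y'\in S$, or $y'\in P$ and its probe ensured
$y'\in F$. Flag the cluster if $y'$ lies in $S$ or in a closed cluster. Otherwise
link it to the open cluster containing $y'$, which is different because
$d\notin H_j$. Merge each connected component of the links, and close it if it
has a flag. Each component lies in one $H_{j+1}$-coset, and this coset meets $S$
if there is a flag. A component without a flag combines at least two open
clusters. The invariants now hold for $j+1$.

After the last round, $P\setminus F$ is a union of $H_\ell$-cosets and hence
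empty. Adding cosets to $F$ costs $\Oh(|P|)$ in total. Round $j$ has at most
$|P|/2^j$ open clusters. Each point stores its original cluster, and each merged
cluster points to its successor, so locating the cluster of $y'$ costs
$\Oh(j+1)$. The cluster work is $\Oh(\sum_j(j+1)|P|/2^j)=\Oh(|P|)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:groups}]
By \cref{lem:orders,lem:seeds,lem:first}, the $T=\Oh(\sqrt U)$ steps cost
$\Oh(U+|S_T|)$, including all further copies. When a step makes $|S|>U$, raise
$U$ to the least power of two at least $|S|$ and repeat the steps. These costs
sum to $\Oh(N)$, which also bounds the storage. We keep $K$ in a dictionary and
list its new cosets when it grows, at total cost $\Oh(N)$. Each skipped record
costs $\Oh(1)$.

When a copy of $x$ first reaches $z$, store the parent $z-x$. A parent path uses
strictly earlier copies and visits distinct sums, so it gives a witness with at
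most $N-1$ copies. Lists with repetitions are handled as in \cref{cor:explicit}.

Only a constant number of dictionaries are in use at once. For (b), implement
them by dynamic perfect hashing~\cite{DKM}, which has constant lookup time,
constant expected amortized insertion time, and linear space. For (a), use arrays
of length $|G|$, cleared through their lists of inserted keys. Group consecutive
cyclic factors greedily into blocks, each a single factor or of order at most
$|G|^{1/3}$. The orders of two consecutive blocks have product greater than
$|G|^{1/3}$, so there are $\Oh(1)$ blocks. Addition and negation tables for the
small blocks take $\Oh(|G|^{2/3}\log(2|G|))$ time to build. Each group operation
then takes constant time, and $N\le|G|$.
\end{proof}

\end{document}
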